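# A short proof of entropy dissipation for Fokker–Planck equations on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chow, Li and Zhou proved that a strongly convex free energy decays exponentially, at an explicit rate, along the nonlinear Fokker–Planck equation on a finite graph. We derive their theorem from one pointwise inequality, obtained by applying the graph's Poincaré inequality to an exponential of the chemical potential. The proof needs no invariant region, no second derivative along the flow, and no splitting into states near and far from equilibrium. The resulting rate is at least twice theirs and has an explicit lower bound independent of the initial datum.

## 1. The problem and previous work

### Setting

Let $G$ be a connected graph on $\{1,\dots,n\}$, $n\ge2$, with symmetric weights $\omega_{ij}$ that are positive on edges and zero otherwise. Let $\gamma>0$ and $\Gamma$ be the second smallest and the largest eigenvalue of its Laplacian, whose quadratic form is $\sum_{i<j}\omega_{ij}(x_i-x_j)^2$. Write $\mathcal P$ for the probability simplex and $\mathcal P_o$ for its relative interior.

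Fix $\beta>0$, a vector $V\in\mathbb R^n$ and a symmetric matrix $W$. The free energy is
$$
\mathcal F(\rho)=\tfrac12\rho^TW\rho+V\cdot\rho+\beta\sum_i\rho_i\log\rho_i .
$$
Its gradient $F=F(\rho)$, the chemical potential, has components
$$
F_i=U_i+\beta\log\rho_i+\beta,\qquad U_i=V_i+(W\rho)_i .
$$
The Fokker–Planck equation on $G$ is
$$
\dot\rho_i=\sum_j\omega_{ij}\,\frac{\rho_i+\rho_j}{2}\,(F_j-F_i),\qquad \rho(0)=\rho^0\in\mathcal P_o. \tag{1}
$$
We assume that, for some $\lambda>0$,
$$
x^T\,\mathrm{Hess}\,\mathcal F(\rho)\,x\ge\lambda|x|^2\qquad\text{whenever }\rho\in\mathcal P_o\text{ and }\textstyle\sum_i x_i=0. \tag{2}
$$
As recalled in Section 3, $\mathcal F$ then has a unique minimizer $\rho^\infty$, the Gibbs measure. Put
$$
H(\rho)=\mathcal F(\rho)-\mathcal F(\rho^\infty),\qquad
I(\rho)=\sum_{i<j}\omega_{ij}\,\frac{\rho_i+\rho_j}{2}\,(F_i-F_j)^2 .
$$
Pairing the terms $(i,j)$ and $(j,i)$ shows that $\frac{d}{dt}H=F\cdot\dot\rho=-I$ along (1). Finally, set
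$$
A=\max_{i,j}\big(|V_i|+|W_{ij}|\big),\qquad K=e^{2A/\beta},\qquad p=\frac1{1+(n-1)K}.
$$

### The theorem of Chow, Li and Zhou

The main theorem of [1, Section 3] assumes that
$$
\lambda:=\inf_{\rho\in\mathcal P_o}\lambda_{\min}(\mathrm{Hess}\,\mathcal F(\rho))>0,
$$
which implies (2). It states that $H(\rho(t))\le e^{-C_{\rm CLZ}t}H(\rho^0)$, where
$$
C_{\rm CLZ}=\frac{2m\gamma\lambda}{(1+r)^2},\qquad
r=\sqrt2\,d\,\frac{B}{\lambda^{3/2}}\,\frac{1-m}{m^2}\,\frac{\Gamma}{\gamma^2}\sqrt{H(\rho^0)}, \tag{3}
$$
$$
m=\tfrac12\,q^{\,n-2}\min\{q,\ \min_i\rho_i^0\},\qquad q=\frac1{1+2^{1/\beta}K}.
$$
Here $d$ is the maximal degree of $G$ times $\max\omega_{ij}$, and $B=\sup_\rho\|\mathrm{Hess}\,\mathcal F(\rho)\|_1$.

Since $\mathrm{Hess}\,\mathcal F=W+\beta\,\mathrm{diag}(1/\rho_i)$, this supremum is infinite when taken over the whole simplex, as printed in [1]. To obtain a positive rate it must be restricted, for example to $\{\min_i\rho_i\ge m\}$. Every such restriction gives $B\ge\lambda$. We prove the theorem for every $B\ge\lambda$.

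The proof in [1] has four parts.

1. It builds an invariant polytope, with one constraint for each nonempty proper set of vertices, to show that $\rho_i(t)\ge m$ for all time. The construction goes back to Chow, Huang, Li and Zhou [2]. The qualitative convergence $\rho(t)\to\rho^\infty$ is also needed, and its proof is referred to [2].
2. Far from equilibrium, it bounds $I$ from below using strong convexity.
3. Near equilibrium, it computes $\frac{d^2}{dt^2}\mathcal F$ and controls a cubic term through the pseudo-inverse of a state-dependent Laplacian.
4. It optimizes the threshold between the two regimes.

### Related work

Che, Huang, Li and Tetali [3] proved exponential convergence for $W=0$ with upwind mobilities. Carrillo and Wang [4] treat $W=0$ on certain infinite graphs, using time-uniform bounds on the density. Chow, Dieci, Li and Zhou [5] allow interaction in an upwind scheme, using a time-uniform lower bound and the second derivative. Erbar, Fathi and Schlichting [6] obtain rates for discrete mean-field dynamics from positive entropic curvature, a hypothesis different from (2). For another finite-state flow, Cohen and Priya [7, Section 8] use a projected Polyak–Łojasiewicz inequality and prove a global entropy-production inequality by treating two regions.

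For equation (1) with the explicit rate (3), I know of no earlier proof other than that of [1].

## 2. The result

**Theorem.** Assume (2).

**(a)** For every $\rho\in\mathcal P_o$,
$$
I(\rho)\ \ge\ \frac{2p\gamma\lambda}{\big(1+\sqrt{\lambda H(\rho)}/\beta\big)^2}\,H(\rho).
$$

**(b)** Equation (1) has a unique solution $\rho:[0,\infty)\to\mathcal P_o$, and
$$
\frac\lambda2|\rho(t)-\rho^\infty|^2\le H(\rho(t))\le e^{-C_*t}H(\rho^0),\qquad
C_*=\frac{2p\gamma\lambda}{\big(1+\sqrt{\lambda H(\rho^0)}/\beta\big)^2}.
$$

**(c)** If $\lambda$ is chosen as in [1], then $C_*\ge2C_{\rm CLZ}$ for every $B\ge\lambda$. In particular, the theorem of Chow, Li and Zhou holds.

**What is new.** The new ingredient is inequality (a), which replaces all four parts of the earlier proof. The difficulty is that the mobility $(\rho_i+\rho_j)/2$ can be arbitrarily small. Applying the Poincaré inequality directly to $F$ therefore requires a time-uniform lower bound on the mobility. This is the role of the invariant polytope, and it brings in the factor $m$, which is exponentially small in $n$ and vanishes as $\rho^0$ approaches the boundary.

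We apply the Poincaré inequality to $e^{(F-\max F)/(2\beta)}$ instead. This vector is small wherever $\rho$ is small, so the degeneracy does no harm. As a by-product, the rate has a lower bound that does not depend on $\rho^0$ (Section 4).

**Ideas from elsewhere.** Step 2 below is Polyak's inequality [8], and the same computation occurs in part 2 of the proof in [1]. Step 1 adapts the classical comparison between entropy production and the Dirichlet form of the square root of a density; see Diaconis and Saloff-Coste [9]. Here the density is taken relative to the measure proportional to $e^{-U/\beta}$, the "proximal Gibbs measure" used for mean-field Langevin dynamics in [10, 11]. No result from these papers is assumed.

## 3. Proof

### Standard facts

Let $[x]$ be the Euclidean distance from $x\in\mathbb R^n$ to the constant vectors. Then
$$
[x]^2=\frac1n\sum_{i<j}(x_i-x_j)^2,\qquad
|x_i-x_j|\le\sqrt2\,[x],\qquad
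\sum_{i<j}\omega_{ij}(x_i-x_j)^2\ge\gamma[x]^2. \tag{4}
$$
These are, in order, the variance identity, Cauchy–Schwarz, and the Poincaré inequality that characterizes $\gamma$.

By (2) and Taylor's formula,
$$
\mathcal F(\sigma)\ge\mathcal F(\rho)+F(\rho)\cdot(\sigma-\rho)+\frac\lambda2|\sigma-\rho|^2
\qquad(\rho\in\mathcal P_o,\ \sigma\in\mathcal P). \tag{5}
$$
The continuous function $\mathcal F$ has a minimizer on $\mathcal P$. It is interior, because $x\log x$ has slope $-\infty$ at $0$. Hence $F$ is a constant vector there, which is exactly the Gibbs equation $\rho_i\propto e^{-U_i/\beta}$. Conversely, (5) shows that any point where $F$ is constant is the unique minimizer. Thus $\rho^\infty$ is well defined, and $H(\sigma)\ge\frac\lambda2|\sigma-\rho^\infty|^2$.

### Proof of (a)

Fix $\rho\in\mathcal P_o$ and put
$$
g_i=\exp\Big(\frac{F_i-\max_kF_k}{2\beta}\Big)\in(0,1],\qquad s=\frac{\sqrt{\lambda H(\rho)}}{\beta}.
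$$

**Step 1: $I$ controls $[g]$.** Since $|U_i|\le A$ for every $i$,
$$
\frac{\rho_j}{\rho_i}=e^{(U_i-U_j)/\beta}\,e^{(F_j-F_i)/\beta}\le\frac K{g_i^2}.
$$
Summing over $j\ne i$ and adding $1\le g_i^{-2}$ gives $\rho_i\ge p\,g_i^2$.

For $u,v>0$, the trapezoid bound for the convex function $\exp$ gives $|u-v|\le\frac{u+v}2|\log u-\log v|$. Hence $(u-v)^2\le\frac{u^2+v^2}2(\log u-\log v)^2$. Since $F_i-F_j=2\beta(\log g_i-\log g_j)$, we obtain from (4)
$$
I(\rho)\ge4\beta^2p\sum_{i<j}\omega_{ij}\frac{g_i^2+g_j^2}{2}(\log g_i-\log g_j)^2
\ge4\beta^2p\,\gamma\,[g]^2. \tag{6}
$$

**Step 2: $[F]$ controls $H$.** Take $\sigma=\rho^\infty$ in (5). Since $\rho-\rho^\infty$ is orthogonal to the constants,
$$
H(\rho)\le[F]\,|\rho-\rho^\infty|-\frac\lambda2|\rho-\rho^\infty|^2\le\frac{[F]^2}{2\lambda}.
$$
That is, $[F]\ge\sqrt2\,\beta s$.

**Step 3: from $F$ to $g$.** Let $a=\min_ig_i$. The mean value theorem gives $|g_i-g_j|\ge a|F_i-F_j|/(2\beta)$. So, by (4) and Step 2,
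$$
\sqrt2\,[g]\ge as .
$$
Since $g$ takes both values $a$ and $1$, (4) also gives
$$
\sqrt2\,[g]\ge1-a .
$$
Adding $s$ times the second inequality to the first yields $(1+s)\sqrt2\,[g]\ge s$. By (6),
$$
I(\rho)\ge\frac{2\beta^2p\gamma s^2}{(1+s)^2}=\frac{2p\gamma\lambda}{(1+s)^2}\,H(\rho).\qquad\square
$$

### Proof of (b)

The vector field in (1) is smooth on $\mathcal P_o$ and preserves total mass, so there is a unique maximal solution. Along it $\dot H=-I\le0$, so $H\le H(\rho^0)$. Part (a) now gives $\dot H\le-C_*H$, which is the claimed decay.

It remains to check that the solution exists for all time. With $z_{ij}=\log(\rho_j/\rho_i)$, pairing terms in (1) gives
$$
\frac d{dt}\sum_i\log\rho_i=\sum_{i<j}\omega_{ij}\,\sinh(z_{ij})\,\big(\beta z_{ij}+U_j-U_i\big).
$$
Each summand is nonnegative when $|z_{ij}|\ge2A/\beta$ and uniformly bounded otherwise. So the right side is at least some constant $-c$, and
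$$
\rho_i(t)\ge\prod_k\rho_k(t)\ge e^{-ct}\prod_k\rho_k^0 .
$$
On bounded time intervals the solution therefore stays in a compact subset of $\mathcal P_o$, so it is global. $\square$

### Proof of (c)

It suffices to show that $2m\le p$ and $r\ge\sqrt{\lambda H(\rho^0)}/\beta$. The first follows from Bernoulli's inequality:
$$
2m\le(1+K)^{-(n-1)}\le p .
$$
In particular $m\le\frac14$ and $m\le 1/K$, so $(1-m)/m^2\ge3K$.

The first diagonal entry of the Hessian gives $\lambda\le W_{11}+\beta/\rho_1$. Letting $\rho_1\to1$, we get $\lambda\le A+\beta\le\beta K$. Inserting $B\ge\lambda$ and the standard bounds $\gamma\le\Gamma\le2d$ into (3), we conclude that
$$
r\ \ge\ \frac{1-m}{\sqrt2\,m^2}\sqrt{\frac{H(\rho^0)}\lambda}\ \ge\ K\sqrt{\frac{H(\rho^0)}\lambda}\ \ge\ \frac{\sqrt{\lambda H(\rho^0)}}\beta .\qquad\square
$$

## 4. Consequences and remarks

Nothing in this section is needed for the proof above.

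**Corollary.** Assume (2), and let
$$
C_0=\frac{\gamma}{1+(n-1)K}\left(\frac1\lambda+\frac{\log(nK)}\beta\right)^{-1}.
$$
Then $I\ge C_0H$ on $\mathcal P_o$, and $C_*\ge C_0$ for every initial datum.

*Proof.* On $\mathcal P$ we have $|\frac12\rho^TW\rho+V\cdot\rho|\le A$ and $-\log n\le\sum_i\rho_i\log\rho_i\le0$. Hence $H\le2A+\beta\log n=\beta\log(nK)$. Now apply $(1+s)^2\le2(1+s^2)$ in (a) and in the formula for $C_*$. $\square$

This gives an explicit constant in the log-Sobolev inequality of [1, Section 3.1], which is proved there by compactness. For fixed $A$, $\beta$ and $\lambda$, the rate $C_0$ is of order $\gamma/(n\log n)$, whereas $C_{\rm CLZ}\le2^{1-n}\gamma\lambda$.

**Sharpness.** The factor $2$ in (a) cannot be increased. Take $n=2$, $V=0$ and $W=0$. Then $p=\frac12$, and (2) holds with $\lambda=2\beta$. At $\rho=(\frac12+\varepsilon,\frac12-\varepsilon)$ we have $H\sim2\beta\varepsilon^2$ and $I\sim4\gamma\beta^2\varepsilon^2$ as $\varepsilon\to0$. Thus $I/H\to2\beta\gamma=2p\gamma\lambda$.

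The order $1/K$ of the factor $p$ is also necessary. Take the path on four vertices with unit weights, $W=0$, $V=(-A,A,A,-A)$ and $\lambda=\beta$. Multiply the first two coordinates of $\rho^\infty=(K,1,1,K)/(2K+2)$ by $1+\varepsilon$ and the last two by $1-\varepsilon$. Then $I/H\to4\beta/(1+K)$ as $\varepsilon\to0$.

**Pointwise positive definiteness.** Suppose only that the Hessian is positive definite at each point of $\mathcal P_o$, with no uniform bound. Strict convexity still makes $\rho^\infty$ unique. Taylor's formula near $\rho^\infty$ and compactness elsewhere give $H(\rho)\ge\kappa|\rho-\rho^\infty|^2$ for some $\kappa>0$. Convexity gives $H(\rho)\le[F]\,|\rho-\rho^\infty|$, so $[F]^2\ge\kappa H$. This replaces Step 2, and (a) and (b) hold with $\lambda=\kappa/2$.
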